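\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tq}{\tilde q}
\newcommand{\cU}{\mathcal{U}}

\title{Completeness of signalizer functors\\ in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Solvable Signalizer Functor Theorem for groups of finite Morley rank, for every prime and without any connectedness assumption. For the prime $2$ we also prove completeness when the values of the functor involve arbitrary simple groups without involutions, provided the operator group has more than twice the rank of the groups it induces on semisimple sections.
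\end{abstract}

\section{Introduction}

When can subgroups of several centralizers be assembled into a single subgroup? For Lie algebras over $\mathbb{C}$ there is a simple answer. An elementary abelian $p$-group $E$ of automorphisms splits the algebra into weight spaces, and if $E$ has rank at least $3$ then any two of these are centralized by a common nontrivial element. Hence every bracket can be computed inside a centralizer, and compatible invariant subalgebras of the centralizers add up to a subalgebra. For finite groups the corresponding statement is the Signalizer Functor Theorem, due to Glauberman \cite{Gla76} in the solvable case and to McBride \cite{McB82} in general. It is one of the main tools of the Classification of the Finite Simple Groups.

Here we consider the same question in groups of finite Morley rank \cite{BN,ABC}. The Cherlin-Zilber conjecture predicts that the infinite simple ones are algebraic, and signalizer functors were brought into the subject by Borovik \cite{Bor95} to control centralizers of involutions. In this setting one has neither a Lie algebra nor a classification to appeal to. In particular there is no Feit-Thompson Theorem, so a connected group without involutions is not known to be solvable.

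Let $p$ be a prime and $E$ a finite elementary abelian $p$-group acting definably on a group $G$ of finite Morley rank. We write $E^\#$ for $E\setminus\{1\}$, and call a group $p^\perp$ if it has no element of order $p$.

\begin{definition}
An {\em $E$-signalizer functor} on $G$ is a family $\theta$ of definable $E$-invariant $p^\perp$-subgroups $\theta(s)\leq C_G(s)$, for $s\in E^\#$, such that
$$\theta(s)\cap C_G(t)\leq \theta(t)\qquad\mbox{for all } s,t\in E^\#.$$
It is {\em complete} if $\theta(E)=\gen{\theta(s)\mid s\in E^\#}$ is a definable $p^\perp$-group and $C_{\theta(E)}(s)=\theta(s)$ for all $s\in E^\#$.
\end{definition}

The groups $\theta(s)$ are the {\em values} of $\theta$, and $\theta$ is called connected, nilpotent or solvable when all its values are. We do not require $\theta(s)$ to be normal in $C_G(s)$.

To deal with nonsolvable values we measure the action of $E$ on their semisimple pieces. An {\em $E$-simple section} of a group $H$ is an infinite nonabelian quotient $S=X/Y$ of definable $E$-invariant subgroups of $H$, such that $S$ has no proper nontrivial definable $E$-invariant normal subgroup. Its {\em kernel} is $C_E(S)$. We say that $S$ {\em occurs} in a group if it is definably and $E$-equivariantly isomorphic to a section of that group. Let $\kappa(\theta)$ be the largest rank of $E/C_E(S)$ as $S$ runs over the $E$-simple sections of the values of $\theta$, with $\kappa(\theta)=0$ if there are none. In particular $\kappa(\theta)=0$ whenever all the groups $\theta(s)^\circ$ are solvable.

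\begin{theorem}
Let $E$ be an elementary abelian $p$-group of rank $m\geq 3$ acting definably on a group $G$ of finite Morley rank, and let $\theta$ be an $E$-signalizer functor on $G$. Assume that:
\begin{itemize}
\item[$(1)$] either $\kappa(\theta)=0$, as is the case when $\theta$ is solvable,
\item[$(2)$] or $p=2$ and $m>2\kappa(\theta)$.
\end{itemize}
Then $\theta$ is complete, and every $E$-simple section of $\theta(E)$ occurs in a value of $\theta$. If $\theta$ is solvable, or connected, then so is $\theta(E)$.
\end{theorem}

Case $(1)$ contains the analogue of Glauberman's theorem. It also contains the analogue of McBride's theorem, where the infinite simple definable sections of the values are assumed algebraic: infinite simple algebraic groups have elements of order $p$, so the groups $\theta(s)^\circ$ are then solvable. Case $(2)$ concerns values which may involve counterexamples to the Cherlin-Zilber conjecture, and it makes no assumption on the internal structure of these. Already for $m=3$ it allows $E$ to act nontrivially on them.

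The known completeness theorem in finite Morley rank is Borovik's, for nilpotent functors \cite{Bor95}, \cite[Theorem B.30]{BN}; a proof for connected nilpotent functors is given in \cite[Theorem A.2]{Bur04}. The lack of a solvable version is what forced a tameness hypothesis on \cite{Bor95}. Burdges developed his unipotence theory to get around this. He obtained a ``Weak Solvable Signalizer Functor Theorem'' \cite[\S5]{Bur04}: a nontrivial connected solvable functor has a nontrivial normal nilpotent {\em subfunctor} which is complete. He left the completeness of the functor itself unproved, and Deloro and Jaligot again record in \cite[\S3.4]{DJ} that the solvable theorem is unavailable. We know of no earlier completeness theorem allowing infinite simple sections in the values. Such sections are a central difficulty in current work on groups of odd type \cite{BC,Che24}.

Our starting point is the Uniqueness Theorem of Deloro and Jaligot \cite[Theorem 3.10]{DJ}. In a group with solvable local subgroups, they show that an invariant unipotent subgroup of the heaviest kind lies in a unique maximal one, and that in rank $3$ there is only one maximal such subgroup. Their argument is akin to the proof of Borovik's theorem. We run it with no assumption on local subgroups: the part played by local solvability is taken over by the completeness, known by induction, of the functor induced on a normalizer. The unique maximal subgroup is then normalized by all the values, and one can factor it out. This last step is a familiar one for finite groups. It could equally be applied to the subfunctor of \cite{Bur04}, and the solvable case turns out to be short.

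The nonsolvable case needs more. There we single out an $E$-simple section of largest Morley rank and form commutators with its kernel, adapting a subfunctor from the finite theory (see \cite[Lemma 9.4]{FlaII}, in Flavell's proof of a theorem of Gorenstein and Lyons \cite{GL77}). The difficulty is to show that this subfunctor is proper without knowing the simple groups involved. This is done by a generation theorem for the fixed points of a commutator subgroup, Proposition \ref{Focal}. Finally, the passage from connected to arbitrary functors uses the finite theorem, in the form proved by Flavell \cite{Fla} where the ambient group may be infinite. The Classification of the Finite Simple Groups enters only there, and is not needed for solvable or for connected functors.

The tools are prepared in \S\ref{S:Prelim} and the Main Theorem is proved in \S\ref{S:Proof}. In \S\ref{S:After} we draw some consequences and indicate which cases remain open.

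\section{Preliminaries}\label{S:Prelim}

All groups are of finite Morley rank and come with a definable action of the elementary abelian $p$-group $E$. Subgroups and sections are definable unless they are given by generators, and {\em invariant} means $E$-invariant. A {\em hyperplane} of a subgroup $P\leq E$ is a subgroup of index $p$ in $P$.

We use the following basic results of \cite{BN,ABC} without comment. By Zilber's indecomposability theorem, a subgroup generated by connected subgroups is definable and connected, and so is $[H,X]$ for $H$ connected and $X$ any set of elements of an overgroup. A connected group centralizes its finite normal subgroups. The solvable radical is definable. Sections and extensions of $p^\perp$-groups are $p^\perp$, and an abelian $p^\perp$-group is uniquely $p$-divisible. A group without involutions has unique square roots.

\subsection{Unipotence theory}

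A {\em unipotence parameter} $\tq$ will be either a prime $q$ or a pair $(0,r)$ with $r\geq 1$. The group $U_q(H)$ is generated by the connected nilpotent $q$-subgroups of $H$ of bounded exponent. The group $U_{0,r}(H)$ is generated by the connected abelian subgroups $A$ which are indecomposable, and whose quotient by their unique maximal proper connected subgroup is torsion-free of rank $r$ \cite[\S2]{Bur04}.

In both cases $U_{\tq}(H)$ is definable, connected and stable under definable automorphisms of $H$. The operator $U_{\tq}$ is idempotent and preserves inclusions, and $U_{0,r}(H)=1$ for $r>\rk H$. A {\em $\tq$-group} is a nilpotent group $U$ with $U=U_{\tq}(U)$.

\begin{fact}\label{Heavy}
{\bf \cite[Fact 2.1, Theorems 2.15 and 2.16]{Bur04}}
Let $H$ be connected and solvable.
\begin{itemize}
\item[$(1)$] $U_q(H)$ is nilpotent for each prime $q$, and $U_{0,r}(H)$ is nilpotent provided $U_{0,r'}(H)=1$ for all $r'>r$.
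\item[$(2)$] If $U_{\tq}(H)=1$ for every $\tq$, then $H$ is abelian.
\end{itemize}
\end{fact}

\begin{fact}\label{UnipGroups}
Let $U$ be a $\tq$-group.
\begin{itemize}
\item[$(1)$] {\bf \cite[Fact 3.4, Lemma 3.6]{Bur04}}
If $U$ is $p^\perp$ and $P$ is a finite $p$-group of definable automorphisms of $U$, then $C_U(P)$ is a $\tq$-group.
\item[$(2)$] {\bf \cite[Proposition 2.8]{FJ}}
If $W<U$ is a $\tq$-group, then $W<U_{\tq}(N_U(W))$.
\end{itemize}
\end{fact}

\subsection{Simple sections}

An $E$-simple section is connected, perfect and centerless. We need two elementary properties.

\begin{lem}\label{Sections}
\begin{itemize}
\item[$(1)$] If $N$ is an invariant normal subgroup of $H$, then each $E$-simple section of $H$ occurs in $N$ or in $H/N$.
\item[$(2)$] Let $H$ be connected, and let $Q$ be minimal among its nontrivial connected invariant normal subgroups. Then either $Q$ is abelian, or $Z(Q)$ is finite and $Q/Z(Q)$ is $E$-simple.
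\end{itemize}
\end{lem}
\begin{proof}
$(1)$. Let $X/Y$ be the section. Either $(X\cap N)Y=X$, and then $X/Y\cong (X\cap N)/(Y\cap N)$, or $X\cap N\leq Y$, and then $X/Y\cong XN/YN$.

$(2)$. Suppose $Q$ nonabelian. By minimality $Q$ is perfect and its solvable radical is finite, hence equal to $Z(Q)$. Thus the minimal definable normal subgroups of $\overline Q=Q/Z(Q)$ are infinite, connected and centerless. They commute pairwise and generate their direct product. So they are finite in number, and the connected group $H$ normalizes each of them.

If $L$ is one of them, then by minimality of $Q$ the $E$-conjugates of $L$ generate $\overline Q$. Any other minimal normal subgroup would be central, so there is no other. Hence a nontrivial invariant normal subgroup of $\overline Q$ contains all the $E$-conjugates of $L$, and equals $\overline Q$.
\end{proof}

By a {\em chief series} of a connected group $H$ we mean a maximal chain of connected invariant normal subgroups. By Lemma \ref{Sections}, every $E$-simple section of $H$ occurs in $Q/Z(Q)$ for some nonabelian factor $Q$ of such a series. Moreover $H$ is solvable if and only if it has no $E$-simple section.

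\subsection{Fixed points}

We call a group {\em coprime} if it is $p^\perp$ and if, in case $p$ is odd, $E$ centralizes all its $E$-simple sections. This class is closed under invariant subgroups, quotients and extensions. For $p$ odd, a chief factor $Q$ of a connected coprime group is abelian or centralized by $E$. Indeed, if $Q$ is nonabelian then $[Q,E]$ is connected and lies in the finite group $Z(Q)$.

On an abelian $p^\perp$-group $A$, written additively, each $P\leq E$ defines the averaging map
$$\pi_P(a)=\frac{1}{|P|}\sum_{g\in P}a^g.$$
This is a definable endomorphism with kernel $[A,P]$, and it maps every invariant subgroup $A_0$ onto $C_{A_0}(P)$. One has $\pi_P\pi_F=\pi_P$ for $F\leq P$. Evaluating characters of $P$ gives the following identity of $\mathbb{Z}[1/p][P]$, where $F$ runs over the hyperplanes of $P$:
\begin{equation}\label{Idem}
1=\pi_P+\sum_F(\pi_F-\pi_P).
\end{equation}

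The next two lemmas are known for solvable groups \cite[\S3]{Bur04}, and for $p=2$ they rest on standard computations with involutions, as in \cite{BBC}. We give proofs covering all coprime groups.

\begin{lem}\label{Fixed}
Let $H$ be coprime and $P\leq E$.
\begin{itemize}
\item[$(1)$] If $H$ is an invariant normal subgroup of $M$, then $C_{M/H}(P)=C_M(P)H/H$.
\item[$(2)$] If $H$ is connected, then $C_H(P)$ is connected, $H=[H,P]C_H(P)$, and $[[H,P],P]=[H,P]$.
\end{itemize}
\end{lem}
\begin{proof}
For $(1)$ and for the connectedness of $C_H(P)$, we may take fixed points of one generator at a time, and so assume $P=\gen{s}$. We claim:
\begin{quote}
if $y\in H$ and $yy^s\cdots y^{s^{p-1}}=1$, then $y=h^{-1}h^s$ for some $h\in H$.
\end{quote}
This gives $(1)$. Indeed, if $s$ fixes the coset $xH$, then the claim applies to $y=x^{-1}x^s$, and $s$ fixes $xh^{-1}$.

Let $p=2$. Then $s$ inverts $y$, hence also its square root $z$, and $h=z^{-1}$ works. It follows too that each $x\in H$ is uniquely of the form $ch$ with $c\in C_H(s)$ and $h^s=h^{-1}$; uniqueness holds as $x^{-1}x^s=h^{-2}$. So $H$ is in definable bijection with the product of $C_H(s)$ and a definable set. If $H$ has Morley degree $1$, then so has $C_H(s)$.

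Let $p$ be odd. The claim passes from an invariant normal subgroup $N$ and the quotient $H/N$ to $H$: if $y\equiv h^{-1}h^s$ modulo $N$, then $hy(h^s)^{-1}$ lies in $N$ and satisfies the same equation as $y$. So it suffices to consider $H/H^\circ$ and the chief factors of $H^\circ$. For a finite $p'$-group the claim is the conjugacy of Sylow $p$-subgroups in its extension by $\gen{s}$. For an abelian group it says that $\pi_P$ has kernel $[H,s]$. For a group centralized by $E$ the equation forces $y=1$. This proves $(1)$. If $H$ is connected, then by $(1)$ the group $C_H(s)$ has a series with factors $C_Q(s)$, for $Q$ the chief factors of $H$. Each of these is $\pi_P(Q)$ or $Q$, and so is connected.

Finally, for any $P$ and $H$ connected, $(1)$ applied to the normal subgroup $[H,P]$ gives $H=[H,P]C_H(P)$. The last equality follows.
\end{proof}

\subsection{Generation by centralizers}

\begin{lem}\label{Gen}
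Let $H$ be coprime and $P\leq E$ noncyclic. Then $H$ is generated by the groups $C_H(F)$, for $F$ a hyperplane of $P$. In particular $H=\gen{C_H(s)\mid s\in P^\#}$.
\end{lem}
\begin{proof}
Let $p$ be odd. By Lemma \ref{Fixed} $(1)$ the statement is preserved by extensions. It holds for abelian groups by (\ref{Idem}), for finite groups by \cite[\S8.3]{KS}, and trivially for groups centralized by $E$.

Let $p=2$, and first let $P=\gen{s,t}$ be a four-group. We work in $H\rtimes P$. Note that if $K$ has no involutions and is normalized by an involution $j$, then any involution $yj$ with $y\in K$ equals $y^{1/2}jy^{-1/2}$, and so is $K$-conjugate to $j$.

Take $g\in H$ and put $u=t^g$. Let $w$ be the square root in $H$ of $(su)^2$. Both $s$ and $u$ invert $w$, so $z=suw^{-1}$ is an involution of the coset $Hst$ commuting with $s$ and with $u$. As $z\in C_H(s)st$, we have $z=(st)^{c_1}$ for some $c_1\in C_H(s)$. Then $u^{c_1^{-1}}$ commutes with $st$, and so equals $t^{c_2}$ for some $c_2\in C_H(st)$. Hence $g\in C_H(t)c_2c_1$, as required.

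For larger $P$, this shows that $H$ is generated by the groups $C_H(s)$ with $s\in P^\#$. We conclude by induction, applied to a complement of $\gen{s}$ in $P$ acting on $C_H(s)$.
\end{proof}

The following is the main technical point of the nonsolvable case. It says that the fixed points of $B$ in $[H,B]$ are already accounted for by the centralizers of the elements of $B$.

\begin{prop}\label{Focal}
Let $H$ be connected and coprime. Let $B\leq E$ be a noncyclic subgroup which meets nontrivially the kernel of each $E$-simple section of $H$. Then:
$$[H,B]\cap C_H(B)=\gen{\,[C_H(b),B]\cap C_H(B)\mid b\in B^\#\,}.$$
\end{prop}
\begin{proof}
Denote the right-hand side by $J(H)$. It is contained in the left-hand side, and is definable and connected by Lemma \ref{Fixed}. Let $H$ be a counterexample of minimal rank. As $[[H,B],B]=[H,B]$ and $J([H,B])\leq J(H)$, we have $H=[H,B]$. Put $C=C_H(B)$ and $J=J(H)$, so that $J<C$. If $H$ were abelian, then $C=\pi_B([H,B])$ would be trivial. So $H$ is nonabelian.

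Let $A$ be a nontrivial connected invariant normal subgroup of $H$. By Lemma \ref{Fixed} $(1)$, the group $J(H/A)$ is the image of $J$. By minimality it equals $C_{H/A}(B)$. Hence
\begin{equation}\label{Supp}
C=J\,C_A(B),\qquad\mbox{and in particular}\qquad C_A(B)\nleq J.
\end{equation}

For a hyperplane $F$ of $B$, let $H_F=[C_H(F),B]$. This is a normal subgroup of $C_H(F)=H_FC$, and $H_F\cap C\leq J$ because $F\neq 1$. The subgroup generated by all the $H_F$ is normalized by $C$, and together with $C$ it generates $H$ by Lemma \ref{Gen}. So it is normal, and $B$ centralizes the quotient. As $H=[H,B]$, the groups $H_F$ generate $H$.

\medskip\noindent
{\em Step 1. Every abelian invariant normal subgroup $A$ of $H$ is central.}

Since the $H_F$ generate $H$, the group $[A,H]$ is generated by the commutators $[a,h]$ with $a\in A$ and $h\in H_F$ for some $F$. For such a commutator, the action of $h$ on $A$ commutes with $\pi_F$. Thus
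$$\pi_F([a,h])=[\pi_F(a),h]\in A\cap H_F,$$
since $\pi_F(a)\in C_H(F)$ normalizes $H_F$. Applying $\pi_B$, we get $\pi_B([a,h])\in H_F\cap C\leq J$. Therefore $C_{[A,H]}(B)=\pi_B([A,H])\leq J$. As $[A,H]$ is connected, invariant and normal, it is trivial by (\ref{Supp}).

\medskip
Now let $K$ be minimal among the connected invariant normal subgroups of $H$ which are not central. By Step 1, $K'\neq 1$.

\medskip\noindent
{\em Step 2. $K$ is perfect.}

Otherwise $K'$ is central in $H$. Then (\ref{Supp}) with $A=K'$ gives $C'\leq J$. The commutator map on $K$ is bimultiplicative, so by Lemma \ref{Gen} the group $K'$ is generated by the elements $[x,y]$ with $y\in K$ and $x\in C_K(F)$ for some hyperplane $F$ of $B$.

Write $y=y_1y_0$ with $y_1\in[K,F]$ and $y_0\in C_K(F)$. The homomorphism $[x,\cdot]:K\to K'$ commutes with $F$. So $[x,y_1]\in[K',F]$, and $\pi_B([x,y_1])=1$. On the other hand $[x,y_0]\in C_H(F)'\leq H_FC'$, so that
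$$\pi_B([x,y_0])\in C\cap H_FC'=(C\cap H_F)C'\leq J.$$
Hence $C_{K'}(B)=\pi_B(K')\leq J$, against (\ref{Supp}).

\medskip\noindent
{\em Step 3. A contradiction.}

Let $Z_0=(K\cap Z(H))^\circ$. By the choice of $K$, Lemma \ref{Sections} $(2)$ applies to $K/Z_0$ in $H/Z_0$. The second center of a perfect group is its center, so $S=K/Z(K)$ is $E$-simple. By assumption some $b\in B^\#$ centralizes $S$. By the three subgroups lemma, $b$ centralizes $K'=K$.

The group $B$ does not centralize $S$, as otherwise $H=[H,B]$ would centralize its nonabelian normal section $S$. So $K=[K,B]Z(K)$, and $K=[K,B]$ as $K$ is perfect. Hence $K\leq[C_H(b),B]$ and $C_K(B)\leq J$, against (\ref{Supp}).
\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

From now on $E$ has rank $m\geq 3$. We shall only use the following property of $\theta$:
\begin{itemize}
\item[$(*)$] the values of $\theta$ are coprime, the kernels of their $E$-simple sections are noncyclic, and any two of these kernels intersect nontrivially.
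\end{itemize}
It holds in case $(1)$, where all kernels equal $E$. It holds in case $(2)$, where all kernels have rank greater than $m/2$. It is inherited by any functor whose values are invariant sections of those of $\theta$, and all functors in this section satisfy it.

A {\em $\theta$-subgroup} is an invariant $p^\perp$-subgroup $U$ of $G$ such that $C_U(s)\leq\theta(s)$ for all $s\in E^\#$, and such that each $E$-simple section of $U$ occurs in a value of $\theta$. Such a group is coprime. The values of $\theta$ are $\theta$-subgroups, as are the invariant subgroups of a $\theta$-subgroup.

A {\em completion} of $\theta$ is a $\theta$-subgroup containing all the values. By Lemma \ref{Gen} a completion equals $\theta(E)$ and contains every $\theta$-subgroup. It is connected if $\theta$ is. Apart from the assertion on solvability, which is checked at the end, the Main Theorem is thus a special case of the next statement.

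\begin{theo}\label{Main}
Every $E$-signalizer functor satisfying $(*)$ has a completion.
\end{theo}

For $1\neq B\leq E$ we put $\theta_B=C_{\theta(b)}(B)$, where $b\in B^\#$. This does not depend on $b$, and $C_{\theta(s)}(B)=C_{\theta_B}(s)$ for all $s\in E^\#$. Our inductions are on the {\em weight} $\sum_{s}\rk\theta(s)$, with the ambient group allowed to vary.

\subsection{Passing to quotients}

The two lemmas of this subsection are modelled on the finite theory.

\begin{lem}\label{Quot}
Let $U$ be a $\theta$-subgroup normalized by all the values of $\theta$. Then $\bar\theta(s)=\theta(s)U/U$ defines an $E$-signalizer functor on $N_G(U)/U$. If $\bar\theta$ has a completion, then its preimage is a completion of $\theta$. If $U$ is connected and nontrivial, then $\bar\theta$ has smaller weight than $\theta$.
\end{lem}
\begin{proof}
We have $\bar\theta(s)\cong\theta(s)/C_U(s)$. By Lemma \ref{Fixed} $(1)$, the fixed points of $t\in E^\#$ in this group are the images of those in $\theta(s)$, so they lie in $\bar\theta(t)$.

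Let $K/U$ be a completion of $\bar\theta$. Then $K$ is $p^\perp$ and contains the values of $\theta$. Its $E$-simple sections occur in these values by Lemma \ref{Sections} $(1)$. Moreover $C_K(s)\leq\theta(s)U$, whence $C_K(s)=\theta(s)C_U(s)=\theta(s)$.

Finally, if $U$ is connected and nontrivial, then some $C_U(s)$ is infinite by Lemmas \ref{Fixed} and \ref{Gen}.
\end{proof}

\begin{lem}\label{Normal}
Let $U$ be a $\theta$-subgroup such that $C_U(s)$ is normal in $\theta(s)$ for every $s\in E^\#$. Then all the values of $\theta$ normalize $U$.
\end{lem}
\begin{proof}
Let $F$ be a hyperplane of $E$. It is noncyclic, so $U=\gen{C_U(f)\mid f\in F^\#}$. The group $\theta_F$ lies in each $\theta(f)$, so it normalizes each $C_U(f)$, and hence $U$. By Lemma \ref{Gen}, every value of $\theta$ is generated by subgroups of the groups $\theta_F$.
\end{proof}

\subsection{Solvable values: a Uniqueness Theorem}

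\begin{theo}\label{Solv}
Every connected solvable $E$-signalizer functor has a completion.
\end{theo}

Throughout this subsection $\theta$ is a counterexample of minimal weight. Connected $\theta$-subgroups have no $E$-simple sections, so they are solvable. The first lemma is our substitute for local solvability.

\begin{lem}\label{Local}
Let $W$ be a nontrivial connected $\theta$-subgroup. Then there is a connected $\theta$-subgroup $N$ containing every connected $\theta$-subgroup which normalizes $W$.
\end{lem}
\begin{proof}
Put $\psi(s)=N_{\theta(s)}(W)^\circ$. Each $C_{\psi(s)}(t)$ is connected by Lemma \ref{Fixed}, and so lies in $\psi(t)$. Thus $\psi$ is a connected solvable functor. If $R$ is a connected $\theta$-subgroup normalizing $W$, then each $C_R(s)$ is connected and lies in $\psi(s)$, so $R$ is a $\psi$-subgroup. This applies in particular to $R=W$.

By Lemma \ref{Quot}, the functor induced by $\psi$ on $N_G(W)/W$ has smaller weight than $\psi$, hence than $\theta$. It therefore has a completion, and so has $\psi$. The completion $N$ of $\psi$ is as required.
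\end{proof}

\begin{lem}\label{NotTori}
$U_{\tq}(\theta(s))\neq 1$ for some $s\in E^\#$ and some unipotence parameter $\tq$.
\end{lem}
\begin{proof}
Otherwise the values are abelian by Fact \ref{Heavy} $(2)$. Any two hyperplanes $F_1,F_2$ of $E$ share some $s\neq 1$, so $\theta_{F_1}$ and $\theta_{F_2}$ commute inside $\theta(s)$. Hence the product $A$ of the groups $\theta_F$, for $F$ a hyperplane of $E$, is an abelian invariant $p^\perp$-group. It contains every value by Lemma \ref{Gen}. For $s\in E^\#$, the group $C_A(s)=\pi_{\gen{s}}(A)$ is the product of the groups $C_{\theta_F}(s)\leq\theta(s)$. So $A$ is a completion, a contradiction.
\end{proof}

We now fix $\tq$. If $U_q(\theta(s))\neq 1$ for some prime $q$ and some $s$, take $\tq=q$. Otherwise take $\tq=(0,r)$, with $r$ maximal such that $U_{0,r}(\theta(s))\neq 1$ for some $s$. Let $\cU$ be the set of nontrivial $\theta$-subgroups which are $\tq$-groups. It is nonempty, by the next lemma applied to the values. Its members are connected, so each lies in a maximal one.

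\begin{lem}\label{Nilp}
If $N$ is a connected $\theta$-subgroup, then $U_{\tq}(N)$ is nilpotent.
\end{lem}
\begin{proof}
By Fact \ref{Heavy} $(1)$ we may assume that $\tq=(0,r)$ and that $W=U_{0,r'}(N)\neq 1$ for some $r'>r$, which we choose maximal. Then $W$ is nilpotent. By Lemma \ref{Gen}, $C_W(s)\neq 1$ for some $s\in E^\#$. By Fact \ref{UnipGroups} $(1)$ this is a $(0,r')$-subgroup of $\theta(s)$, contrary to the choice of $r$.
\end{proof}

The following is the counterpart of \cite[Theorem 3.10]{DJ}, and its proof follows the same lines.

\begin{theo}\label{Uniq}
Each member of $\cU$ lies in exactly one maximal member of $\cU$.
\end{theo}
\begin{proof}
Otherwise there are distinct maximal members $U,V$ with $W=U_{\tq}(U\cap V)\neq 1$. Choose them so that $\rk W$ is as large as possible. Then $W$ is a proper subgroup of both $U$ and $V$. By Fact \ref{UnipGroups} $(2)$, the groups
$$U_1=U_{\tq}(N_U(W))\qquad\mbox{and}\qquad V_1=U_{\tq}(N_V(W))$$
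have larger rank than $W$.

They are connected $\theta$-subgroups normalizing $W$, so they lie in the group $N$ of Lemma \ref{Local}, and hence in $U_{\tq}(N)$. The latter belongs to $\cU$ by Lemma \ref{Nilp}. Let $R$ be a maximal member of $\cU$ containing it. As $U_1\leq U_{\tq}(U\cap R)$, the choice of $U$ and $V$ forces $R=U$. In the same way $R=V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Solv}]
Let $U$ and $V$ be maximal members of $\cU$. By Lemma \ref{Gen} there are hyperplanes $F_1,F_2$ of $E$ with $C_U(F_1)\neq 1$ and $C_V(F_2)\neq 1$. As $m\geq 3$, we can pick $s\neq 1$ in $F_1\cap F_2$. By Fact \ref{UnipGroups} $(1)$, the groups $C_U(s)$ and $C_V(s)$ belong to $\cU$. Both lie in $U_{\tq}(\theta(s))$, which also belongs to $\cU$. By Theorem \ref{Uniq}, a maximal member containing $U_{\tq}(\theta(s))$ equals both $U$ and $V$.

So $\cU$ has a largest member $U$. For every $s\in E^\#$ it contains $U_{\tq}(\theta(s))$, while $C_U(s)$ is a $\tq$-subgroup of $\theta(s)$. Hence $C_U(s)=U_{\tq}(\theta(s))$, which is normal in $\theta(s)$. By Lemma \ref{Normal} all the values normalize $U$. Now Lemma \ref{Quot} and the minimality of the weight provide a completion of $\theta$, a contradiction.
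\end{proof}

\subsection{Nonsolvable values: a commutator subfunctor}

\begin{theo}\label{Conn}
Every connected $E$-signalizer functor satisfying $(*)$ has a completion.
\end{theo}

Let $\theta$ be a counterexample of minimal weight. By Theorem \ref{Solv} some value has an $E$-simple section. Among the $E$-simple sections of all the values, choose one, $S$, of largest Morley rank $n$. Put
$$B=C_E(S),\qquad D=\theta_B,\qquad N_s=[\theta(s),B]\quad\mbox{for } s\in E^\#.$$
By $(*)$, the group $B$ is noncyclic, and Proposition \ref{Focal} applies to $B$ and any value of $\theta$. Lemma \ref{Fixed} gives the following. The groups $D$ and $N_s\cap D=C_{N_s}(B)$ are connected. We have $\theta(s)=N_sC_D(s)$ and $N_s=[N_s,B]$. Finally, writing $S=X/Y$, we have $S\cong C_X(B)/C_Y(B)$, so $S$ occurs in $D$.

For $b\in B^\#$ we have $D\leq\theta(b)$, so $N_b\cap D$ is normal in $D$. Define
$$J=\prod_{b\in B^\#}(N_b\cap D),$$
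a connected invariant normal subgroup of $D$.

\begin{lem}\label{Proper}
$J<D$.
\end{lem}
\begin{proof}
We show that $J$ has no $E$-simple section of rank $n$. By Lemma \ref{Sections} $(1)$ it suffices to do so for each $N_b\cap D$. Suppose that $T$ is such a section of $N_b\cap D$. Then $B$ centralizes $T$, and $T$ occurs in $\overline Q=Q/Z(Q)$ for some nonabelian chief factor $Q$ of $N_b$.

Now $\overline Q$ is an $E$-simple section of $\theta(b)$, so $\rk\overline Q\leq n$. Write $T\cong X_1/Y_1$ with $X_1\leq\overline Q$. Comparing ranks gives $X_1=\overline Q$, and then $Y_1=1$ by $E$-simplicity. So $B$ centralizes $\overline Q$. But then $N_b=[N_b,B]$ centralizes its own nonabelian normal section $\overline Q$, which is absurd.
\end{proof}

\begin{lem}\label{Absorb}
$N_s\cap D\leq J$ for every $s\in E^\#$.
\end{lem}
\begin{proof}
By Proposition \ref{Focal}, the group $N_s\cap D$ is generated by the fixed points of $B$ in the groups $[C_{\theta(s)}(b),B]$, for $b\in B^\#$. As $C_{\theta(s)}(b)\leq\theta(b)$, these fixed points lie in $N_b\cap D$.
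\end{proof}

\begin{lem}\label{Subfunctor}
The groups $\varphi(s)=N_sC_J(s)$ form a connected $E$-signalizer functor of smaller weight than $\theta$, and $\varphi(s)$ is normal in $\theta(s)$ for all $s\in E^\#$.
\end{lem}
\begin{proof}
The group $N_s$ is normal in $\theta(s)=N_sC_D(s)$, and $C_J(s)$ is normal in $C_D(s)$. So $\varphi(s)$ is a normal subgroup of $\theta(s)$, and it is connected and invariant. By Lemma \ref{Absorb},
$$C_{\varphi(s)}(B)=(N_s\cap D)\,C_J(s)\leq J.$$
Let $t\in E^\#$ and $R=C_{\varphi(s)}(t)$. This is a connected invariant subgroup of $\theta(t)$, so
$$R=[R,B]\,C_R(B)\leq N_t\,C_J(t)=\varphi(t).$$
Thus $\varphi$ is a signalizer functor. For $b\in B^\#$ we have $\varphi(b)\cap D\leq J<D\leq\theta(b)$. So $\varphi(b)$ is a proper subgroup of the connected group $\theta(b)$, and the weight drops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Conn}]
By minimality $\varphi$ has a completion $U$. It is a connected $\theta$-subgroup with $C_U(s)=\varphi(s)$, so all the values of $\theta$ normalize it by Lemma \ref{Normal}. If $U\neq 1$, then Lemma \ref{Quot} and minimality give a completion of $\theta$. If $U=1$, then every $N_s$ is trivial. In that case $\theta(s)=C_D(s)$ for all $s$, and $D$ is a completion. Either way we have a contradiction.
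\end{proof}

\subsection{Removing connectedness}

We use the finite theorem of Glauberman and McBride in the following form. It is essential here that $\Gamma$ need not be finite.

\begin{fact}\label{Finite}
{\bf \cite[Signalizer Functor Theorem]{Fla}}
Let $E$, of rank at least $3$, act on an arbitrary group $\Gamma$. For $s\in E^\#$, let $\eta(s)$ be a finite invariant $p'$-subgroup of $C_\Gamma(s)$ whose simple sections are known finite simple groups, and assume $\eta(s)\cap C_\Gamma(t)\leq\eta(t)$ for all $s,t\in E^\#$. Then there is a finite invariant $p'$-subgroup $K$ of $\Gamma$ with $C_K(s)=\eta(s)$ for all $s$. Each composition factor of $K$ is a composition factor of some $\eta(s)$.
\end{fact}

The condition on simple sections is vacuous for solvable groups, and it always holds by the Classification.

\begin{proof}[Proof of Theorem \ref{Main} and of the Main Theorem]
Let $\theta$ satisfy $(*)$. By Lemma \ref{Fixed}, the centralizer of $t$ in $\theta(s)^\circ$ is connected, and so lies in $\theta(t)^\circ$. Thus the groups $\theta(s)^\circ$ form a connected functor, which has a completion $U$ by Theorem \ref{Conn}. As $C_U(s)=\theta(s)^\circ$, all the values of $\theta$ normalize $U$ by Lemma \ref{Normal}.

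The functor $\bar\theta$ of Lemma \ref{Quot} has finite values $\theta(s)/\theta(s)^\circ$. Fact \ref{Finite} provides a finite subgroup of $N_G(U)/U$, which is a completion of $\bar\theta$. Its preimage is a completion of $\theta$, and so equals $\theta(E)$.

If $\theta$ is solvable, then $U$ is solvable as it has no $E$-simple section, and $\theta(E)/U$ is solvable by the last clause of Fact \ref{Finite}.
\end{proof}

\section{Afterword}\label{S:After}

In applications $E$ often lies in a $p$-torus, that is, a divisible abelian $p$-subgroup, and $\theta(s)$ is normal in $C_G(s)$. The hypothesis can then be read off from simple groups.

\begin{cor}\label{Toral}
Let $T$ be a $p$-torus of Pr\"ufer rank $m\geq 3$ in a group $G$ of finite Morley rank, and $E=\{t\in T\mid t^p=1\}$. Let $\theta$ be an $E$-signalizer functor whose values are normalized by $T$. Suppose that $T/C_T(L)$ has Pr\"ufer rank at most $k$ for each infinite simple $T$-invariant section $L$ of a value. If $k=0$, or if $p=2$ and $m>2k$, then $\theta$ is complete.
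\end{cor}
\begin{proof}
The definable hull $\widehat T$ of $T$ is connected and normalizes $\theta(s)^\circ$. Take a maximal chain of connected normal subgroups of $\theta(s)^\circ\widehat T$ inside $\theta(s)^\circ$. Apply Lemma \ref{Sections} $(2)$ with the trivial group in place of $E$. It shows that each nonabelian factor is, modulo a finite center, definably simple, and hence simple by Zilber's theorem. Each $E$-simple section of $\theta(s)$ occurs in one of these simple groups $L$, and the image of $E$ in $T/C_T(L)$ has rank at most $k$. So $\kappa(\theta)\leq k$.
\end{proof}

For $p=2$, the restriction on automorphisms of degenerate simple sections adopted by Burdges and Cherlin in \cite{BC} gives $k=0$. Corollary \ref{Toral} allows $k=1$ in every Pr\"ufer rank $m\geq 3$, and larger $k$ as $m$ grows.

The next consequence should be compared with the second case of the dichotomy in \cite{DJ}. It makes no assumption on normalizers of abelian subgroups, and $E$ need not be toral.

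\begin{cor}\label{Centralizers}
Let $E$ have rank at least $3$ and act definably on a group $G$ of finite Morley rank. Suppose that for each $s\in E^\#$ the group $C_G(s)^\circ$ is solvable and $U_p(C_G(s)^\circ)=1$. Then $\Gamma=\gen{C_G(s)^\circ\mid s\in E^\#}$ is solvable.
\end{cor}
\begin{proof}
Let $\theta(s)$ be the largest connected normal $p^\perp$-subgroup of $C_G(s)^\circ$. By \cite[Lemma 2.7]{DJ}, the quotient $A_s=C_G(s)^\circ/\theta(s)$ is divisible abelian. It therefore has no nontrivial connected $p^\perp$-subgroup. The connected $p^\perp$-group $C_{\theta(s)}(t)$ thus has trivial image in $A_t$, so $\theta$ is a signalizer functor. By the Main Theorem, $K=\theta(E)$ is solvable and $C_K(s)=\theta(s)$.

For a hyperplane $F$ of $E$, put $C_F=C_G(F)^\circ$. It normalizes the groups $\theta(f)$ for $f\in F^\#$, and these generate $K$. So $C_F$ normalizes $K$. Multiplying (\ref{Idem}) for $P=E$ by $|E|$ and using divisibility, we see that $A_s$ is the sum of the groups $C_{A_s}(F)^\circ$. By Lemma \ref{Fixed} $(1)$, $\Gamma$ is therefore generated by $K$ and the groups $C_F$. Any two of the latter lie in a common $C_G(s)^\circ$, and so commute modulo $K$. Hence $\Gamma/K$ is abelian.
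\end{proof}

The Main Theorem also restricts the automorphisms of hypothetical simple groups without involutions.

\begin{cor}\label{Degenerate}
Let $L$ be an infinite simple group of finite Morley rank without involutions, and let $E$ be an elementary abelian $2$-group of rank $m\geq 3$ acting definably and faithfully on $L$. Then some $C_L(s)$, with $s\in E^\#$, has an $E$-simple section on which $E$ induces a group of rank at least $m/2$.
\end{cor}
\begin{proof}
Put $\theta(s)=C_L(s)$, so that $\theta(E)=L$ by Lemma \ref{Gen}. If $m>2\kappa(\theta)$, then $L$ occurs in some $C_L(s)$ by the Main Theorem. But then $s$ acts trivially on $L$.
\end{proof}

The bound $m\geq 3$ cannot be lowered, even for connected abelian functors. In $\PGL_3(\mathbb{C})$, let $E$ be the $p$-torsion subgroup of the diagonal torus, which has rank $2$. Let $\alpha_1,\alpha_2$ be the simple roots and $\alpha_3=-\alpha_1-\alpha_2$. Their kernels in $E$ are three distinct subgroups of order $p$. Let $\theta(s)$ be the root subgroup of $\alpha_i$ if $\alpha_i(s)=1$, and the trivial group if there is no such $i$. This is a signalizer functor, and its values generate $\PGL_3(\mathbb{C})$.

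We have not settled the case of completely arbitrary values. For $p=2$ and $m\leq 2\kappa(\theta)$, two kernels may intersect trivially and Proposition \ref{Focal} no longer applies. This range includes functors where $E$ permutes many simple factors. For $p$ odd and $\kappa(\theta)>0$, we do not even know whether Lemmas \ref{Fixed} and \ref{Gen} hold. Any counterexample to completeness in rank at least $3$ must, however, involve a nonalgebraic infinite simple group on which $E$ acts nontrivially or whose copies it permutes.

\end{document}
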